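\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\title[Curve complements with large free quotients]{An elementary proof of the
finiteness theorem for curve complements with large free quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a simply connected projective surface and finitely many classes of curves
on it. A theorem of Cogolludo and Libgober concerns curves whose components lie
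in these classes and meet transversally. If the fundamental group of the
complement has an essential free quotient of large rank, the curve is composed
of a pencil in one of the given classes, and from rank $10$ on this holds with
finitely many exceptions. We give a short elementary proof. It makes the first
threshold explicit and lowers the second from $10$ to $6$.
\end{abstract}

\maketitle

\section{Preface}

The subject of this note is the theorem of Cogolludo and Libgober
\cite[Theorem 1.2]{CL} on curves $\D$ for which $\pi_1(V\setminus\D)$ maps onto
a free group of large rank. Throughout, $V$ is a smooth simply connected complex
projective surface with canonical class $K$, and $\Delta\subset\NS(V)$ is a
finite nonempty set. The curve $\D\subset V$ is reduced, and the classes of its
irreducible components lie in $\Delta$. Unions of members of a pencil whose
class is in $\Delta$ are the obvious examples. The theorem says that there are
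few others.

The model is the case of lines in $\PP^2$. Libgober and Yuzvinsky \cite{LY}
used Euler characteristics to bound the number of members of a pencil that split
into lines, and their result was extended and sharpened in \cite{FY,PY,Yu}. The
method was carried over to arbitrary $(V,\Delta)$ in \cite{CL}. More precise
estimates have since been obtained by Suluyer \cite{Su} for the plane and by
Libgober \cite{Li} for scrolls, in both cases for pencils with simple base
points. We know of no proof for general $V$ other than that of \cite{CL}.

We keep the two standing hypotheses of \cite{CL}. Write
$F_r=\langle x_1,\dots,x_{r+1}\mid x_1\cdots x_{r+1}=1\rangle$.

\smallskip
\noindent{\it $(*)$ Wherever two or more components of $\D$ meet, they are
smooth and have pairwise distinct tangents.}

\smallskip
\noindent{\it $(**)$ The surjection $\phi\colon\pi_1(V\setminus\D)\to F_r$ is
essential: it sends the meridian of every component of $\D$ to a conjugate of
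some $x_i$.}

\smallskip
\noindent With $e$ denoting the topological Euler characteristic, put
\[
A=A(V,\Delta)=e(V)+\max_{\delta\in\Delta}\,(6\delta^2+4K\delta).
\]

\begin{theorem}\label{main}
Consider the reduced curves $\D\subset V$ that have components with classes in
$\Delta$, satisfy $(*)$, admit a surjection as in $(**)$ with $r\ge6$, and are
not composed of members of a pencil whose class is in $\Delta$. Then:
\begin{enumerate}[{\rm(a)}]
\item every such surjection has $r\le A+5$;
\item these curves form finitely many equisingular isotopy classes.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{CL}, whose constants can now be taken to be
\[
M_2(V,\Delta)=5+\max\{A,0\},\qquad M_1(V,\Delta)=5.
\]
The original statement asserts that some $M_2$ and some $M_1<10$ exist. It also
requires $\Delta$ to be saturated, which we do not need.\footnote{Finiteness of
$\Delta$, $(*)$ and $(**)$ are conventions of \cite{CL} that govern both halves
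of its theorem. Without $(**)$ finiteness fails: add any number of general lines
to $r+1$ concurrent ones.} For $V=\PP^2$ the value $M_1=5$ already appears in
\cite[Section 4]{CL}.

As in \cite{CL}, the theorem follows from a statement about pencils.

\begin{dfn}\label{system}
Let $\wt V$ be the blow-up of $V$ at a finite set $B\subset V$, and let a tilde
over a curve denote its proper transform. Reduced curves
$D_1,\dots,D_n\subset V$ are the \emph{members} of a \emph{fibered system} if
\begin{enumerate}[{\rm(i)}]
\item $\wt D_1,\dots,\wt D_n$ are distinct scheme-theoretic fibers of a morphism
$\Phi\colon\wt V\to\PP^1$ with connected fibers;
\item each point of $B$ lies on $\D=\sum D_i$, and every component of $\D$
through it is smooth there.
\end{enumerate}
\end{dfn}

The $D_i$ then belong to one pencil, obtained by pushing the fibers of $\Phi$
down to $V$.

\begin{theorem}\label{pencils}
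Suppose that a fibered system has $n\ge7$ members, all reducible, whose
components have classes in $\Delta$. Then $n\le A+6$, and the total number of
components is bounded in terms of $V$ and $\Delta$.
\end{theorem}

The main step is the following inequality.

\begin{prop}\label{key}
For every fibered system with $n$ members,
\[
(n-6)\sum_C(-\wt C^{\,2})\ \le\ 2n\,e(V)+\sum_C(6C^2+4KC),
\]
where $C$ runs over the irreducible components of $\D$.
\end{prop}

This is the Euler characteristic count of \cite{LY,FY,CL}, arranged differently.
In \cite{CL} the count leads to a ratio of quadratic functions of the class of
the pencil, which is estimated using Riemann--Roch and the asymptotic cohomology
of nef divisors. Written as a sum over components, it is linear. If all members
are reducible, each term of the sum on the left is at least $1$ and each term on
the right is bounded, so the bound on $n$ is immediate. A pigeonhole argument
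then bounds the number of components.

The passage from the group to the pencil is also simpler. In \cite{CL,Li} it
rests on Arapura's theorem on characteristic varieties \cite{Ar}. We use instead
that meridians commute at a normal crossing. This produces disjoint linearly
equivalent divisors on $\wt V$, and it is classical that such divisors define a
fibration (see \cite{To,BPS} for more general results, and \cite{FY} for the
related construction of pencils from multinets).

Section~\ref{notation} collects notation and the results we quote.
Section~\ref{proofs} contains the whole proof. Section~\ref{examples} gives
examples, which show in particular that the bound $A+5$ is attained.

\section{Summary of notation and standard facts}\label{notation}

We put $c=\max\bigl(\{1\}\cup\{\delta\delta':\delta,\delta'\in\Delta\}\bigr)$.
For a fibered system, $\Sigma$ is a smooth fiber of $\Phi$ and $E_p$ is the
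exceptional curve over $p\in B$. For a component $C$ of $\D$ we set
\[
B_C=B\cap C,\qquad b(C)=|B_C|,\qquad w(C)=-\wt C^{\,2}=b(C)-C^2,
\]
and we let $W=\sum_{C\subset\D}w(C)$.

Besides basic topology, intersection theory and Stein factorization, we use
three standard facts. All three are also used in \cite{CL}.

\begin{enumerate}[{\rm(S1)}]
\item An irreducible curve $Y$ on a smooth projective surface $X$ satisfies
$e(Y)\ge-K_XY-Y^2$, with equality if $Y$ is smooth (adjunction and
\cite[Lemma VI.5]{Be}).
\item For $\Phi$ as in Definition~\ref{system},
$e(\wt V)-2e(\Sigma)=\sum_{z\in\PP^1}\bigl(e(\Phi^{-1}(z))-e(\Sigma)\bigr)$, and
all terms of the sum are nonnegative \cite[III.11.4, III.11.5]{BHPV}.
\item The reduced curves in a complete linear system on $V$ form finitely many
equisingular isotopy classes. Indeed, by Thom's isotopy theorem the system is a
finite union of connected strata, over each of which the family of pairs
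$(V,\text{curve})$ is topologically locally trivial \cite{Ve}.
\end{enumerate}

\section{Proof of the main theorem}\label{proofs}

We begin with three remarks on a fibered system. Since components are smooth at
the points of $B$, any two of them satisfy
\begin{equation}\label{meet}
\wt C\cdot\wt C'=C\cdot C'-|B_C\cap B_{C'}|.
\end{equation}
The left side is zero if $C$ and $C'$ lie in different members.

The number of components of $D_i$ through $p\in B$ is $\Sigma\cdot E_p$, which
does not depend on $i$. So \emph{every member passes through every point of
$B$}, and
\begin{equation}\label{S}
S:=\sum_{C\subset D_i}b(C)\quad\text{is independent of $i$ and satisfies }
S\ge|B|.
\end{equation}

Finally, for $C\subset D_i$ we have $\wt C\cdot\wt D_i=0$, that is,
\begin{equation}\label{w}
w(C)=\sum_{C'\subset D_i,\ C'\ne C}\wt C\cdot\wt C'.
\end{equation}
As $\wt D_i$ is connected, \emph{$w(C)\ge1$ whenever $D_i$ is reducible}.

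\begin{proof}[Proof of Proposition~\ref{key}]
A point lying on $\nu\ge2$ components of $\wt D_i$ is counted $\nu-1$ times too
often in $\sum_{C\subset D_i}e(\wt C)$. By \eqref{w}, it contributes at least
$\nu(\nu-1)\ge2(\nu-1)$ to $\sum_{C\subset D_i}w(C)$. Together with (S1) this
gives
\[
e(\wt D_i)\ge\sum_{C\subset D_i}\bigl(e(\wt C)-\tfrac12w(C)\bigr)
\ge\sum_{C\subset D_i}\bigl(-K_{\wt V}\wt C+\tfrac12w(C)\bigr)
=e(\Sigma)+\tfrac12\sum_{C\subset D_i}w(C).
\]
Hence $\frac12W\le e(\wt V)-2e(\Sigma)$ by (S2). On the other hand,
$e(\wt V)=e(V)+|B|\le e(V)+S$, and $-e(\Sigma)=K_{\wt V}\wt D_i=KD_i+S$. So for
each $i$,
\[
W\le2e(V)+4KD_i+6S=2e(V)+\sum_{C\subset D_i}\bigl(4KC+6C^2+6w(C)\bigr).
\]
Adding these $n$ inequalities gives the result.
\end{proof}

The next lemma says that many components in one class force many incidences
with $B$. Its first step extracts a sunflower from sets with equal intersection
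sizes, a familiar device in combinatorics (compare \cite{De}).

\begin{lemma}\label{sunflower}
In the situation of Theorem~\ref{pencils}, suppose that $t\ge1$ components of
$D_1$ have the same class $\delta$, and that $S\le\lambda t$. Then
$t\le1+\lambda+2^\lambda\sqrt{cS}$.
\end{lemma}

\begin{proof}
We may assume $t\ge2$, so that $\delta^2\ge0$. By \eqref{S}, one of the $t$
curves, say $C_0$, has $b(C_0)\le\lambda$, and hence $w(C_0)\le\lambda$. By
\eqref{w}, at least $t-1-\lambda$ of the others have proper transforms disjoint
from $\wt C_0$. For each such curve $C$, the set $B_C\cap B_{C_0}$ has exactly
$\delta^2$ elements, by \eqref{meet}. There are at most $2^\lambda$
possibilities for this set. It therefore suffices to show that if
$C_1,\dots,C_m$ all give the same set $Z$, then $m^2\le cS$.

Let $P_j=B_{C_j}\setminus Z$. These sets are nonempty, since $|P_j|=w(C_j)\ge1$.
They are pairwise disjoint, since two of the $C_j$ have at most $\delta^2=|Z|$
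common points. If $Y$ is a component of $D_2$ or $D_3$, then \eqref{meet} gives
\[
|Y\cap P_j|=Y\cdot\delta-|Y\cap Z|,
\]
which is independent of $j$. Thus \emph{if $Y$ meets one $P_j$, it meets all of
them.}

Take a component of $D_2$ through a point of $P_1$. It contains at least $m$
points of $\bigcup P_j$. These points lie on $D_3$, and no component of $D_3$
contains more than $c$ of them. So at least $m/c$ components of $D_3$ meet
$\bigcup P_j$, and each of these contains at least $m$ points of $B$. By
\eqref{S}, $S\ge m^2/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pencils}]
Let $k$ be the number of components of $\D$. All members are reducible, so
$k\ge2n$ and $W\ge k$. Since $e(V)=2+b_2(V)>0$, Proposition~\ref{key} gives
\[
(n-6)W\le Ak.
\]
As $n\ge7$, this implies both $n\le A+6$ and $W\le Ak$. The latter yields
\[
nS=\sum_{C\subset\D}b(C)=W+\sum_{C\subset\D}C^2\le(A+c)k.
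\]
Some member, say $D_1$, has $t\ge k/(n|\Delta|)$ components in a single class.
Then $S\le\lambda t$ with $\lambda=(A+c)|\Delta|$, and Lemma~\ref{sunflower}
gives $t\le1+\lambda+2^\lambda\sqrt{c\lambda t}$. Dividing by $\sqrt t\ge1$, we
conclude that
\[
k\le n|\Delta|\,t\le(A+6)\,|\Delta|\,
\bigl(1+\lambda+2^\lambda\sqrt{c\lambda}\,\bigr)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $\D$ is the sum of a fibered system with $n\ge r+1$ members.

For $i\ne j$, let $\psi_{ij}\colon F_r\to\ZZ$ send $x_i$ to $1$, $x_j$ to $-1$,
and the other generators to $0$. These homomorphisms show that the $x_i$ are
pairwise non-conjugate. So $\D=G_1+\dots+G_{r+1}$, where $G_i$ is the sum of the
components whose meridians $\phi$ sends to conjugates of $x_i$. Let $B$ be the
set of points lying on at least two of the $G_i$, and let $\wt V$ be the blow-up
at $B$. By $(*)$, condition (ii) of Definition~\ref{system} holds, the $\wt G_i$
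are pairwise disjoint, and each $E_p$ meets $\wt\D$ transversally at smooth
points. Note that $V\setminus\D=\wt V\setminus(\wt\D\cup\bigcup_pE_p)$.

Let $p\in G_i\cap G_j$ with $i\ne j$, and let $\gamma$ be a meridian of $E_p$.
Near a point of $E_p\cap\wt G_i$, the space $V\setminus\D$ is a product of two
punctured disks. So a conjugate of $\phi(\gamma)$ commutes with $x_i$. Since
$x_i$ belongs to a free basis of $F_r$, it generates its own centralizer. Thus
$\phi(\gamma)$ is conjugate to a power $x_i^a$, and likewise to a power of
$x_j$. Applying $\psi_{il}$ with $l\ne i,j$ gives $a=0$. Hence $\phi$ kills the
meridians of all the $E_p$, and so it factors through
$\pi_1(\wt V\setminus\wt\D)$.

Now consider the exact sequence, with integer coefficients,
\[
H^1(\wt V\setminus\wt\D)\longrightarrow
H^2(\wt V,\wt V\setminus\wt\D)=\bigoplus_{C\subset\D}\ZZ\,\wt C
\longrightarrow H^2(\wt V).
\]
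The first map is evaluation on meridians, and the second takes a divisor to its
class. The first map sends $\psi_{ij}\circ\phi$ to $\wt G_i-\wt G_j$, so this
divisor has class zero. As $\wt V$ is simply connected, $\Pic(\wt V)$ injects
into $H^2(\wt V)$. The $\wt G_i$ are therefore linearly equivalent. In
particular none of them is zero, because $\D\ne\emptyset$.

Being disjoint, $\wt G_1$ and $\wt G_2$ are fibers of a morphism
$\wt V\to\PP^1$. Let $\Phi\colon\wt V\to\Gamma$ be the map with connected fibers
in its Stein factorization. Then $\Gamma\cong\PP^1$, since $\wt V$ has no
nonzero holomorphic $1$-forms, and $\cO(\wt G_1)=\Phi^*\cO(d)$ for some $d\ge1$.
Because $\Phi_*\cO_{\wt V}=\cO_\Gamma$, every section of $\Phi^*\cO(d)$ is a
pullback. So each $\wt G_i$ is a sum of $d$ fibers of $\Phi$. Since $\wt\D$ is
reduced, these $n=d(r+1)$ fibers are reduced and distinct. Their images
$D_1,\dots,D_n$ in $V$ form the required fibered system.

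If some $D_i$ were irreducible, the pencil containing $D_1,\dots,D_n$ would have
its class in $\Delta$, contrary to hypothesis. So Theorem~\ref{pencils} applies.
It gives $r+1\le n\le A+6$, which is (a). It also shows that the class of $\D$
is a sum of boundedly many elements of $\Delta$. Since $\Pic(V)=\NS(V)$, the
curve $\D$ lies in one of finitely many complete linear systems depending only
on $V$ and $\Delta$. Now (b) follows from (S3).
\end{proof}

\section{Pencils on $\PP^2$ and on other rational surfaces}\label{examples}

\subsection{Plane curves}
Let $\Delta_q\subset\NS(\PP^2)$ consist of the classes of degrees $1,\dots,q$.
Then $A=6(q-1)^2-3$, so for $q\ge2$ one may take
\[
M_2(\PP^2,\Delta_q)=6(q-1)^2+2.
\]

The count in \cite{CL} is made for pencils with $D_i^2$ distinct base points.
Conditions $(*)$ and $(**)$ by themselves do not force this, which is why
Definition~\ref{system} lets several components of one member pass through a
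point of $B$.

\begin{exam}
The four triangles of the Hesse pencil form a fibered system with $w(C)=2$ for
all twelve lines, and both sides of Proposition~\ref{key} equal $-48$. Apply a
quadratic Cremona transformation centered at three general points. The lines
become twelve smooth conics through three common points, with distinct tangents
there. Their union satisfies $(*)$, and the transformed pencil gives an
essential surjection onto $F_3$. This pencil of sextics has $12$ base points
rather than $36$.
\end{exam}

\subsection{Conic bundles}
Let $V$ be the blow-up of $\PP^1\times\PP^1$ at $n\ge7$ points on distinct
fibers of one ruling. Let $\D$ be the union of the $n$ resulting singular
fibers, and let $\Delta$ consist of the classes of its $2n$ components. Each
class has $\delta^2=K\delta=-1$, so $A=(n+4)-10=n-6$, and no class in $\Delta$
contains a pencil. The curve $\D$ is nodal, and the ruling induces an essential
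surjection onto $F_r$ with $r=n-1=A+5$. Thus equality holds in
Theorem~\ref{main}(a). We do not know whether the rank $6$ in
Theorem~\ref{main}(b) can be lowered.

\end{document}
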